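\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Amp}{\mathcal{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Or}{O}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Natural automorphisms for abelian surfaces]{Abelian Surfaces Whose Hilbert Schemes of Points Have Only Natural Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girardet asked whether every automorphism of the Hilbert scheme $A^{[n]}$ is natural when $A$ is an abelian surface with $\NS(A)=\Z\Theta$. We prove that this holds for all $n$ and all polarizations, except precisely when $n=2$ and the negative Pell equation $x^2-\Theta^2y^2=-1$ is solvable. Principal polarizations are among the exceptions, which corrects an earlier statement. We then remove the hypothesis on the Picard rank. For $n=2$, the only further abelian surfaces with no unnatural automorphisms are those with N\'eron--Severi lattice $U(2)$, $U(3)$, $U(4)$ or $U(6)$. For $n\ge3$, all automorphisms of $A^{[n]}$ are natural if and only if its nef cone is rational polyhedral, and we turn this into a decidable arithmetic condition on $\NS(A)$.
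\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\noindent
An automorphism $f$ of a smooth complex projective surface $X$ carries subschemes of length $n$ to subschemes of length $n$, and so defines an automorphism $f^{[n]}$ of the Hilbert scheme $X^{[n]}$. Automorphisms of this form are called \emph{natural}. They form a copy of $\Aut(X)$ in $\Aut(X^{[n]})$, and they preserve the divisor $E$ of nonreduced subschemes. We study when there are no others.

Beauville's involution on the Hilbert square of a quartic surface \cite{Bea2} is unnatural and moves $E$. Belmans, Oberdieck and Rennemo \cite{BOR} treated weak Fano surfaces and surfaces of general type. Bansal, Sarkar and Vats \cite{BSV} then found all pairs $(X,n)$ that admit an unnatural automorphism \emph{preserving} $E$. Most recently, Sarkar \cite{Sar} showed that $E$ is always preserved, and described $\Aut(X^{[n]})$, provided that $X$ is neither a K3 surface nor an abelian surface.

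For an abelian surface $A$, unnatural automorphisms preserving $E$ were constructed by Sasaki \cite{Sas} and Girardet \cite{Gi}. By \cite[Theorem A]{BSV}, they exist exactly when $A$ has infinitely many group automorphisms, or when $n=2$ and $A$ is a product of curves. The remaining difficulty lies with automorphisms that might move $E$. Here \cite[Theorem 2]{Gi} states that all automorphisms of $A^{[2]}$ are natural if $\NS(A)=\Z\Theta$ and $\Theta^2$ is either $2$ or a perfect square. The same paper asks the following, first for $n=2$ and then in general.

\begin{question}\label{q}
If $A$ has Picard rank 1, must every automorphism of $A^{[n]}$ be natural?
\end{question}

Our first result is a complete answer.

\begin{theorem}\label{thm1}
Let $A$ be a complex abelian surface with $\NS(A)=\Z\Theta$, and let $n\ge2$. Every automorphism of $A^{[n]}$ is natural, unless $n=2$ and
\begin{equation}\label{pell}
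x^2-\Theta^2y^2=-1
\end{equation}
has an integer solution. In that case the natural automorphisms form a subgroup of index two, and no unnatural automorphism preserves $E$.
\end{theorem}

The exceptional degrees are $\Theta^2=2,10,26,50,58,74,\dots$. Theorem \ref{thm1} therefore confirms the perfect square case of \cite[Theorem 2]{Gi}, but shows that the principally polarized case is incorrect as stated. We locate the discrepancy in Section \ref{sec:counter}.

Next we allow arbitrary Picard rank. For $N\ge1$ and $k\in\Z/N\Z$, consider the lattice
\[
S_{N,k}=\{(a,b)\in\Z^2: b\equiv ka \bmod N\},\qquad (a,b)^2=2ab,
\]
with Gram matrix $\left(\begin{smallmatrix}0&N\\N&2k\end{smallmatrix}\right)$, and put $U(N)=S_{N,0}$. These are the N\'eron--Severi lattices of the surfaces isogenous to a product of two non-isogenous elliptic curves.

\begin{theorem}\label{thm2}
Let $A$ be any complex abelian surface. Every automorphism of $A^{[2]}$ is natural if and only if either
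\begin{itemize}
\item[(i)] $\NS(A)=\Z\Theta$ and \eqref{pell} has no integer solution, or
\item[(ii)] $\NS(A)\cong U(N)$ with $N\in\{2,3,4,6\}$.
\end{itemize}
\end{theorem}

For an integer $\beta$, write $\|\beta\|$ for its distance to the nearest multiple of $2n$. A \emph{wall interval} for $(n,N,k)$ is a set $\{t\in\R: at^2-\beta t+nb\le0\}$, where
\[
0\ne(a,b)\in S_{N,k},\qquad a,b\ge0,\qquad \beta\in\Z_{>0},\qquad 0<\beta^2-4nab\le\|\beta\|^2 .
\]

\begin{theorem}\label{thm3}
Let $A$ be any complex abelian surface and let $n\ge3$. The following are equivalent.
\begin{itemize}
\item[(a)] Every automorphism of $A^{[n]}$ is natural.
\item[(b)] The generalized Kummer variety $K_{n-1}(A)$ has finite automorphism group.
\item[(c)] The nef cone of $A^{[n]}$ is rational polyhedral.
\item[(d)] Either $A$ has Picard rank 1, or $\NS(A)\cong S_{N,k}$ and finitely many wall intervals for $(n,N,k)$ cover $[0,\infty)$.
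\end{itemize}
The covering condition in {\rm(d)} is decidable. It holds if $N(N+2)\le4n$, and also if $k=0$ and $N\le2n$. It fails if $N\ge4n^2$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(1)] If every automorphism of $A^{[2]}$ is natural, then the same holds for $A^{[n]}$ for all $n$.
\item[(2)] If $A$ has Picard rank 1 or $\NS(A)\cong S_{N,k}$, then $A^{[n]}$ has only natural automorphisms for all large $n$. For every other $A$, it has unnatural automorphisms for all $n\ge2$.
\item[(3)] For each $n\ge2$ there are abelian surfaces for which the orbit of $E$ under $\Aut(A^{[n]})$ is infinite.
\end{itemize}
\end{corollary}

The proofs compare $A^{[n]}$ with the generalized Kummer variety. An automorphism of the latter that extends to $A^{[n]}$ over the identity of $A$ satisfies a congruence modulo $n$ in cohomology. For $n\ge3$ this congruence rules out all nontrivial actions of finite order. For $n=2$ it leads to \eqref{pell}.

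For comparison, Pell equations also govern the Hilbert schemes of K3 surfaces of Picard rank 1 \cite{BCNS}, \cite{Ca}. In Picard rank 1, the nef cones of Kummer fourfolds were computed by Mori \cite{Mor}, and the birational automorphisms of generalized Kummer varieties were studied by Yoshioka \cite{Yo2}. We rely on Yoshioka's description of the ample cone \cite{Yo1} and on the cone theorem of Markman and Yoshioka \cite{MY}. The covering that yields our congruence is used in a related way, for involutions, in \cite{NM}. Our upper bounds on $N$ adapt Nikulin's method of narrow parts of polygons \cite{Ni2}.

\subsection{Conventions}
We work over $\mathbb C$. We write $\Aut(A)$ for the automorphisms of $A$ as a variety, and $\Aut(A,0)$ for those fixing the origin. If $u$ is a lattice vector with $u^2\neq0$, then $\sigma_u(\xi)=\xi-2(\xi,u)u/u^2$ is the reflection in $u$. We use Minkowski's lemma in the following form: an integral matrix of finite order congruent to $1$ modulo $n$ is trivial if $n\ge3$, and has order at most two if $n=2$.

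\subsection{Plan of the paper}
Section \ref{sec:prelim} reduces the problem to the triviality of a group $Q$ of lattice isometries. Section \ref{sec:counter} constructs unnatural automorphisms from \eqref{pell}. Section \ref{sec:num} shows that $Q$ is torsion-free for $n\ge3$, and studies the nef cone when $\NS(A)\cong S_{N,k}$. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:open} says what is left open. Two statements about Kummer K3 surfaces are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert schemes and generalized Kummer varieties}
Fix $A$ and $n\ge2$. Let $\Sigma:A^{[n]}\to A$ be the summation morphism, and put $K=K_{n-1}(A)=\Sigma^{-1}(0)$. This is a simply connected hyperk\"ahler manifold \cite{Bea1}. The group $\Aut(K)$ is discrete, and the stabilizer in it of an ample class is finite. The group $G=A[n]$ acts on $K$ by translations. The map
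\[
\pi:A\times K\to A^{[n]},\qquad (a,Z)\mapsto t_a(Z),
\]
is the pullback along $\Sigma$ of multiplication by $n$. Its deck transformations are $(a,Z)\mapsto(a-b,t_b(Z))$ for $b\in G$.

A class $x\in H^2(A,\Z)$ induces a class $x_{[n]}$ on $A^{[n]}$, and there is a class $\delta$ with $2\delta=[E]$. Restricting these classes to $K$ identifies $H^2(K,\Z)^G$ with the orthogonal sum
\[
\Lambda=H^2(A,\Z)\oplus\Z\delta,\qquad \delta^2=-2n .
\]
For $n\ge3$ this is all of $H^2(K,\Z)$, with its Beauville--Bogomolov form.

For $n=2$, the surface $K$ has exceptional curves $E_a$, $a\in G$, with sum $2\delta$. Their orthogonal complement is $H^2(A,\Z)$ with its form doubled \cite[VIII.5]{BHPV}. Thus the intersection product on $\Lambda$ is $\xi\cdot\xi'=2(\xi,\xi')$. An invariant integral class is a rational combination $x+m\delta$, and intersecting with $E_a$ shows that $m$, and hence $x$, is integral. This justifies the identification for $n=2$.

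Put $L=\NS(A)\oplus\Z\delta$, and let $T=L^\perp\subset H^2(A,\Z)$ be the transcendental lattice. Let $\Amp\subset L_\R$ be the cone of classes that are ample on $K$. It contains $\omega-\epsilon\delta$ for $\omega$ ample on $A$ and $\epsilon>0$ small. The class $\delta$ is positive on $\Amp$, and $\overline\Amp\cap\delta^\perp=\Nef(A)$.

For $n\ge3$ we use three known results.
\begin{itemize}
\item[(K1)] The kernel of $\Aut(K)\to\Or(\Lambda)$ is $G\rtimes\{\pm1\}$ \cite{BNS}.
\item[(K2)] The group $\Aut(K)$ has a rational polyhedral fundamental domain on the convex hull of the rational nef classes \cite{MY}.
\item[(K3)] Give $\Z\oplus\NS(A)\oplus\Z$ the Mukai form $(r,c,s)^2=c^2-2rs$, and put $v=(1,0,-n)$. Identify $L$ with $v^\perp$ by $c=(0,c,0)$ and $\delta=(1,0,n)$. Then $\Amp$ is a connected component of the complement, in the positive cone of $L_\R$, of the hyperplanes $w^\perp$, where $w$ runs over the Mukai vectors with $w^2\ge0$, $(v-w)^2\ge0$ and $(w,v-w)>0$. See \cite[Section 3]{Yo1}, and also \cite[Theorem 2.9]{KLM}.
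\end{itemize}
For $n=2$ we use the global Torelli theorem for K3 surfaces \cite{Hu}. We also use Nikulin's theorem that a finite abelian group of symplectic automorphisms of a K3 surface has order at most $16$ \cite{Ni1}.

\subsection{Abelian surfaces}\label{sec:ab}
The Hodge structure $T_\Q$ is irreducible of K3 type. Hence every Hodge isometry of $T$ has finite order, and its minimal polynomial is an irreducible cyclotomic polynomial \cite[Chapter 3]{Hu}. In particular the isometry is $\pm1$ if it has order at most two, or if $T$ has odd rank.

Suppose that $A$ has Picard rank at least 2. If $A$ is simple, then $\End(A)_\Q$ contains a real quadratic field. If $A$ is isogenous to the square of an elliptic curve, then $\End(A)_\Q$ contains $M_2(\Q)$. In both cases $\Aut(A,0)$ is infinite. In the remaining case $A$ is isogenous to a product of non-isogenous elliptic curves. Then $\NS(A)$ is even, isotropic and of rank two, so it is isometric to some $S_{N,k}$. We always choose the isometry so that the ample cone is $a,b>0$. Every $S_{N,k}$ occurs \cite{Mo}.

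\subsection{Descent along the summation morphism}
Let $C$ be the centralizer of $G$ in $\Aut(K)$, and put
\[
Q=C/G .
\]
For $\phi\in C$, the automorphism $\mathrm{id}\times\phi$ descends along $\pi$ to an automorphism $g_\phi$ of $A^{[n]}$. It commutes with all translations, and it restricts to $\phi$ on $K$.

\begin{proposition}\label{descent}
Every automorphism of $A^{[n]}$ has the form $f^{[n]}\circ g_\phi$ with $f\in\Aut(A)$ and $\phi\in C$. Moreover, $g_\phi$ is natural if and only if $\phi\in G$. Hence the natural automorphisms have index $|Q|$ in $\Aut(A^{[n]})$.
\end{proposition}
\begin{proof}
The fibers of $\Sigma$ are simply connected, so $\Sigma$ is the Albanese map. Thus an automorphism $g$ of $A^{[n]}$ induces one of $A$ (see also \cite[Section 5.1]{Gi}). For $h\in\Aut(A,0)$, the natural automorphism $(t_b\circ h)^{[n]}$ induces $t_{nb}\circ h$. After composing $g$ with a natural automorphism, we may therefore assume that $\Sigma\circ g=\Sigma$.

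Now $g$ pulls back to an automorphism $(a,Z)\mapsto(a,\phi_a(Z))$ of $A\times K$ that commutes with the deck transformations. Since $\Aut(K)$ is discrete, $\phi_a=\phi$ is independent of $a$. So $\phi\in C$ and $g=g_\phi$. Finally, $g_\phi=(t_b\circ h)^{[n]}$ holds exactly when $h=1$, $nb=0$ and $\phi=t_b$.
\end{proof}

Put
\[
\Lambda_n=n\Lambda+\Z\delta=\{\xi\in\Lambda:(\xi,\Lambda)\subset n\Z\},\qquad
\Gamma=\{\gamma\in\Or(\Lambda):(\gamma-1)\Lambda\subset\Lambda_n\}.
\]
Thus $\Gamma$ is the kernel of the action of $\Or(\Lambda)$ on the finite group $\Lambda/\Lambda_n$.

\begin{proposition}\label{congruence}
The action on cohomology embeds $Q$ in $\Gamma$.
\end{proposition}
\begin{proof}
Let $\phi\in C$ and $x+m\delta\in\Lambda$, and write $\phi^*(x+m\delta)=x'+m'\delta$. Since $H^1(K,\Z)=0$, the Leray spectral sequence shows that the kernel of $H^2(A^{[n]},\Z)\to H^2(K,\Z)$ is $\Sigma^*H^2(A,\Z)$. Hence
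\begin{equation}\label{lift}
g_\phi^*(x_{[n]}+m\delta)=x'_{[n]}+m'\delta+\Sigma^*y\qquad\text{for some }y\in H^2(A,\Z).
\end{equation}
The orbit maps $o:A\to A^{[n]}$, $a\mapsto t_a(Z)$, are all homotopic. As $g_\phi$ commutes with translations, we get $o^*g_\phi^*=o^*$. Taking $Z$ reduced gives $o^*x_{[n]}=nx$, $o^*\delta=0$ and $o^*\Sigma^*y=n^2y$. Applying $o^*$ to \eqref{lift} now yields $x=x'+ny$. So $\phi^*\in\Gamma$.

Suppose that $\phi\in C$ acts trivially on $\Lambda$. If $n\ge3$, then $\phi\in G$ by (K1), because $-1$ does not centralize $G$. If $n=2$, then $\phi$ is symplectic and fixes an ample class. So $\langle G,\phi\rangle$ is a finite abelian symplectic group, and it equals $G$ by Nikulin's theorem.
\end{proof}

From now on we view $Q$ as a group of Hodge isometries of $\Lambda$ preserving $\Amp$. The kernel of $Q\to\Or(L)$ fixes an ample class, so it is finite.

\begin{lemma}\label{units}
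If $Q$ is finite, then $A$ has Picard rank 1 or $\NS(A)\cong S_{N,k}$.
\end{lemma}
\begin{proof}
Otherwise $\Aut(A,0)$ is infinite, and so is its subgroup acting trivially on $A[n]$. That subgroup maps to $C$, and it acts on $H^2(A,\Z)$ with kernel contained in $\{\pm1\}$. This is the mechanism behind the examples of \cite{Sas}, \cite{Gi} and \cite{BSV}.
\end{proof}

\subsection{The ample cone}
A \emph{wall vector} is a class $z=c-\frac{\beta}{2n}\delta$, with $c\in\NS(A)$ and $\beta\in\Z$, such that
\[
\Delta(z):=-2nz^2=\beta^2-2nc^2\qquad\text{satisfies}\qquad 0<\Delta(z)\le\|\beta\|^2 .
\]
We call the hyperplanes $z^\perp$ \emph{walls}. Since $-n/2\le z^2<0$, they are locally finite in the positive cone.

A \emph{root} is a class $u\in L\cap\Lambda_n$ with $u^2=-2n$. If $u=nc-m\delta$ is a root, then $m^2\equiv1\bmod n$. So $u/n$ is a wall vector, with $\beta=2m$ and $\Delta=4$. When $n=2$, every wall arises from a root. Indeed, either $\beta$ is odd, $\Delta=1$ and $4z$ is a root, or $\beta\equiv2\bmod 4$, $\Delta=4$ and $2z$ is a root.

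\begin{proposition}\label{walls}
For every $n\ge2$, the cone $\Amp$ is a connected component of the complement of the walls in the positive cone of $L_\R$. In particular, no root is orthogonal to a class of $\Amp$.
\end{proposition}
\begin{proof}
The case $n=2$ is treated in the appendix. For $n\ge3$ we rewrite (K3). Let $w=(r,c,s)$ and $\kappa=(w,v)=nr-s$. The projection of $w$ to $v^\perp$ is $z=c-\frac\beta{2n}\delta$ with $\beta=\kappa-2nr$, and $\Delta(z)=\kappa^2-2nw^2$. The hyperplane $w^\perp$ meets the positive cone exactly when $\Delta(z)>0$, so we assume this.

The conditions in (K3) imply $0<\kappa<2n$. Replacing $w$ by $v-w$ if necessary, we may take $0<\kappa\le n$, so that $\kappa=\|\beta\|$. In this range $w^2\ge0$ is equivalent to $\Delta(z)\le\|\beta\|^2$. It implies the other two conditions, since $(v-w)^2=2n-2\kappa+w^2$ and $w^2<\kappa^2/2n<\kappa$. Conversely, up to sign a wall vector has $\beta\equiv\|\beta\|\bmod 2n$, and then it is the projection of such a $w$.
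\end{proof}

\section{Counterexamples to the question of Girardet}\label{sec:counter}
\noindent
In this section $n=2$. The following lemma is proved in the appendix.

\begin{lemma}\label{extension}
Every element of $\Gamma$ extends to an isometry of $H^2(K,\Z)$ that commutes with $G$.
\end{lemma}

Let $\Gamma_A$ be the group of Hodge isometries in $\Gamma$ that preserve the positive cone of $L_\R$. For a root $u$ we have $\sigma_u(\xi)=\xi+\frac12(\xi,u)u$, so $\sigma_u\in\Gamma_A$. Let $W$ be the group generated by these reflections. It acts trivially on $T$.

\begin{proposition}\label{torelli}
For $n=2$, the group $Q$ is the stabilizer of $\Amp$ in $\Gamma_A$, and $\Gamma_A=W\rtimes Q$.
\end{proposition}
\begin{proof}
Suppose that $\gamma\in\Gamma_A$ preserves $\Amp$. Its extension from Lemma \ref{extension} is a Hodge isometry taking an ample class to an ample class. By the Torelli theorem it comes from a unique automorphism of $K$, and this automorphism commutes with $G$. So $\gamma\in Q$. By Proposition \ref{walls}, $\Amp$ is a chamber of the reflection group $W$. The second claim follows, because $W$ is normal in $\Gamma_A$ and acts simply transitively on its chambers.
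\end{proof}

\begin{proposition}\label{pellprop}
Let $A$ be an abelian surface of any Picard rank. If $x^2-H^2y^2=-1$ for some $H\in\NS(A)$ and $x,y\in\Z$, then $A^{[2]}$ has an unnatural automorphism.
\end{proposition}
\begin{proof}
The class $h=2yH-x\delta$ lies in $L\cap\Lambda_2$, and $h^2=4$. Hence
\[
\gamma(\xi)=-\sigma_h(\xi)=-\xi+\tfrac12(\xi,h)h
\]
defines an element of $\Gamma$. It fixes $h$ and acts as $-1$ on $T$, so it lies in $\Gamma_A$. By Proposition \ref{torelli}, $w\gamma\in Q$ for some $w\in W$. This element acts as $-1$ on $T$, so $Q\ne1$. Now apply Proposition \ref{descent}.
\end{proof}

\begin{remark}
Suppose that $\NS(A)=\Z\Theta$ with $\Theta^2=2$. Taking $x=y=1$ gives
\[
\gamma(\Theta)=3\Theta-2\delta,\qquad \gamma(\delta)=4\Theta-3\delta .
\]
This is the action of the classical switch of the Kummer surface, and it is classical that the switch commutes with $G$. Indeed, $K$ is an intersection of three diagonal quadrics in $\mathbb P^5$, and the switch and $G$ generate the group $(\Z/2\Z)^5$ of sign changes \cite[Section 10.3]{Do}. The underlying duality, that two points of $A$ lie on two translates of the theta divisor, is studied in \cite{Ma}.

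This value of $\gamma(\delta)$ appears in \cite[Section 5.2.2]{Gi} as $4x-2y-3B$, where $B=\delta$. It is discarded there on the ground that the pullback of $B$ must be effective. However, $B$ is not effective: the square of a nonzero section of $\mathcal O(B)$ would span the one-dimensional space $H^0(\mathcal O(E))$, whereas $E$ is reduced.
\end{remark}

\section{Numerical calculations}\label{sec:num}

\subsection{Elements of finite order}

\begin{lemma}\label{reflection}
Let $u\in\Lambda$ be primitive with $u^2\ne0$. If $\sigma_u\in\Gamma$, then $u\in\Lambda_n$ and $u^2=\pm2n$.
\end{lemma}
\begin{proof}
We may assume $u\neq\pm\delta$. Write $u=d\eta+m\delta$, with $\eta\in H^2(A,\Z)$ primitive, $d\neq0$ and $\gcd(d,m)=1$. Put
\[
s=-u^2/2=nm^2-d^2\eta^2/2 .
\]
Choose $x\in H^2(A,\Z)$ with $(x,\eta)=1$. Then $\sigma_u(x)-x=(d/s)u$ lies in $\Lambda_n$, so $s\mid d$ and $ns\mid d^2$. Hence $s\equiv nm^2\bmod ns$. It follows that $s=ns'$ with $s'\mid m^2$. Since $s'$ also divides $d$, we get $s'=\pm1$. Thus $s=\pm n$ and $n\mid d$.
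\end{proof}

\begin{proposition}\label{torsionfree}
For $n\ge3$ and every abelian surface $A$, the group $Q$ is torsion-free.
\end{proposition}
\begin{proof}
Suppose that $\gamma\in Q$ has prime order $p$. We have $(\gamma-1)T\subset T\cap\Lambda_n=nT$, so $\gamma$ is trivial on $T$ by Minkowski's lemma. By averaging, $\gamma$ also fixes an ample class. Therefore $M=(\Lambda^\gamma)^\perp$ is a nonzero, primitive, negative definite sublattice of $L$. By Proposition \ref{walls}, it contains no root. Let $r$ be its rank. Note that
\[
(\gamma-1)M\subset(\gamma-1)\Lambda\subset M\cap\Lambda_n .
\]
The group $(M\cap\Lambda_n)/nM$ is cyclic, because it embeds in $\Lambda_n/n\Lambda\cong\Z/n\Z$.

If $p=2$, then $(\gamma-1)M=2M$. Its image in $M/nM$ is cyclic and $n\ge3$, so $r=1$. Then $\gamma$ is the reflection in a generator of $M$. That generator is a root by Lemma \ref{reflection}, a contradiction.

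If $p$ is odd, then $r=j(p-1)$ for some $j\ge1$, and $(\gamma-1)M$ has index $p^j$ in $M$. The index of $M\cap\Lambda_n$ in $M$ is divisible by $n^{r-1}$. So $n^{r-1}\mid p^j$, which forces $n=p=3$, $j=1$ and $(\gamma-1)M=M\cap\Lambda_3$. In particular $(\gamma-1)M=(\gamma-1)\Lambda$. Hence $\Lambda=M\oplus\Lambda^\gamma$, and $\det M$ divides $|\det\Lambda|=6$.

As a module of rank one over the Eisenstein integers, $M$ has a $\Z$-basis $x,\gamma x$. If $x^2=-2m$, then $(x,\gamma x)=m$ and $\det M=3m^2$. So $m=1$. Now $(\gamma-1)x$ lies in $M\cap\Lambda_3$ and has square $-6$. It is a root, which is again a contradiction.
\end{proof}

\begin{lemma}\label{faithful}
If $n=2$ and $\NS(A)$ is not unimodular, then $Q$ acts faithfully on $L$.
\end{lemma}
\begin{proof}
Suppose that $\gamma\in Q$ is trivial on $L$. Since $(\gamma-1)T\subset2T$, Minkowski's lemma and Subsection \ref{sec:ab} give $\gamma|_T=\pm1$. Also $\gamma$ preserves $H^2(A,\Z)$ and is congruent to $1$ modulo $2$ there. If $\gamma|_T=-1$, then $(1+\gamma)/2$ is an integral orthogonal projection of the unimodular lattice $H^2(A,\Z)$ onto $\NS(A)$. This would make $\NS(A)$ unimodular.
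\end{proof}

\subsection{The nef polygon}\label{sec:polygon}

\begin{lemma}\label{cone}
Suppose that $n\ge3$, or that $n=2$ and $A$ has Picard rank 2. Then $Q$ is finite if and only if $\overline\Amp$ is rational polyhedral. For $n\ge3$, this is also equivalent to the finiteness of $\Aut(K)$.
\end{lemma}
\begin{proof}
If $\overline\Amp$ is rational polyhedral, then $Q$ fixes the sum of the primitive generators of its extremal rays. This class is ample, so $Q$ is finite.

Let $n\ge3$. The group $C$ contains the centralizer of the finite normal subgroup in (K1), so it has finite index in $\Aut(K)$. Thus $Q$ is finite if and only if $\Aut(K)$ is. In that case $\overline\Amp$ is rational polyhedral by (K2).

Let $n=2$. An isometry of $L$ that is trivial on $L^\vee/L$ extends to $\Lambda$ by the identity on $T$. So the image of $\Gamma_A$ has finite index in $\Or(L)$. If $Q$ is finite, Proposition \ref{torelli} shows that $W$ has finite covolume on the hyperbolic plane of $L$. Its chamber is a Dirichlet domain of finite area, so it has finitely many sides by Siegel's theorem \cite[Section 4.1]{Ka}.
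\end{proof}

For the rest of this section let $\NS(A)=S_{N,k}$ and $n\ge2$. The boundary rays of the positive cone of $L_\R$ are spanned by
\[
\ell(t)=(n,t^2)-t\delta\quad(t\in\R),\qquad \ell(\infty)=(0,1).
\]
This parametrization identifies the projectivized positive cone with the upper half-plane. For $z=(a,b)-\frac\beta{2n}\delta$ we have
\[
(z,\ell(t))=at^2-\beta t+nb .
\]
The wall $z^\perp$ is the geodesic joining the two zeros of this polynomial, one of which is $\infty$ if $a=0$. In particular $\delta^\perp$ is the imaginary axis. The whole axis, with its endpoints, belongs to $\overline\Amp$, and $\Amp$ lies to its right.

A wall vector has $ab\ge0$, because $\Delta(z)\le\beta^2$. If $(a,b)\neq0$, we choose its sign so that $a,b\ge0$. Then $z$ is positive on the ample cone of $A$, and hence on $\Amp$. If $\beta<0$, the wall lies to the left of the imaginary axis. So $\Amp$ is the right half of the upper half-plane, with the closed half-discs over the wall intervals removed. For an unbounded interval, the half-disc is the region vertically above it.

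\begin{lemma}\label{cover}
The group $Q$ is finite if and only if finitely many wall intervals cover $[0,\infty)$. In that case, the intervals of the sides of $\overline\Amp$ other than $\delta^\perp$ form such a cover.
\end{lemma}
\begin{proof}
If $Q$ is finite, then $\overline\Amp$ is polyhedral by Lemma \ref{cone}, and each side lies in a wall. A nef class $\ell(t)$ spans an extremal ray, so there are only finitely many. Every other $t>0$ violates the inequality of some side, and so lies in the interval of that side. These finitely many intervals are closed, so they cover $[0,\infty)$.

Conversely, $\ell(t)$ is not nef if $t$ is interior to a wall interval. Given a finite cover, there are therefore only finitely many isotropic nef rays. A subgroup of finite index in $Q$ then fixes the rational rays of $\ell(0)$ and $\ell(\infty)$. It fixes their primitive generators, so it is trivial on $\NS(A)$. Since it preserves $\Amp$, it also fixes $\delta$. Hence it is finite.
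\end{proof}

\begin{proposition}\label{small}
If $N(N+2)\le4n$, or if $k=0$ and $N\le2n$, then finitely many wall intervals cover $[0,\infty)$.
\end{proposition}
\begin{proof}
Let $0\ne(a,b)\in S_{N,k}$ satisfy $a,b\ge0$, $ab\le2n$ and $ab\ne n$. For $\beta=n+ab$ we have $\Delta=(n-ab)^2=\|\beta\|^2$, and the polynomial is $(at-n)(t-b)$. This gives a wall interval with endpoints $b$ and $n/a$.

Suppose that $k=0$ and $N\le2n$. The vectors $(1,0)$ and $(0,N)$ give $[0,n]$ and $[N,\infty)$. If $N>n$, the vector $(1,N)$ gives $[n,N]$.

Now suppose that $N(N+2)\le4n$. Among the nonzero vectors of $S_{N,k}$ with $a,b\ge0$, let $c_i=(a_i,b_i)$, $0\le i\le r$, be those minimal for the product order. Arrange them so that $a_0>\dots>a_r=0$ and $0=b_0<\dots<b_r$. No nonzero lattice vector has $0\le a<a_i$ and $0\le b<b_{i+1}$. So the triangle with vertices $0,c_i,c_{i+1}$ contains no further lattice point, and $c_i,c_{i+1}$ is a basis. Hence
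\[
N=a_ib_{i+1}-a_{i+1}b_i\ge(a_{i+1}+1)(b_i+1)-a_{i+1}b_i=a_{i+1}+b_i+1 .
\]
It follows that
\[
a_ib_{i+1}\le N+\tfrac14(N-1)^2=\tfrac14(N+1)^2\le n+\tfrac14 .
\]
Thus $a_ib_i<a_ib_{i+1}\le n$ for $i<r$, and the wall intervals $[b_i,n/a_i]$ cover $[0,\infty)$.
\end{proof}

\begin{remark}
The first bound is optimal when $n=m^2$, where it reads $N\le2m-1$. Take $(N,k)=(2m,-1)$, and suppose that $t=m$ lies in a wall interval. Write $a+b=2mx$ with $x\ge1$. The inequality at $t=m$ says that $\beta=2nx+j$ with $j\ge0$. Then $\Delta\ge\beta^2-n(a+b)^2=4nxj+j^2$, which is incompatible with $0<\Delta\le\|\beta\|^2\le j^2$.
\end{remark}

\subsection{Narrow parts}
The next lemma is a version of Nikulin's argument \cite{Ni2}, with the constants that we need.

\begin{lemma}\label{narrow}
Suppose that $Q$ is finite. Then $\overline\Amp$ has three sides whose inward normals $e_1,e_2,e_3$, scaled so that $e_i^2=-1$, are linearly independent and satisfy
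\[
\lambda:=(e_1,e_2)\in(-1,1],\qquad \mu:=(e_2,e_3)\in(-1,1],\qquad \nu:=(e_1,e_3)\in(-1,7),
\]
with $\nu<5$ if $\lambda\mu=0$. Their Gram determinant is
\begin{equation}\label{gram}
D=\lambda^2+\mu^2+\nu^2+2\lambda\mu\nu-1 .
\end{equation}
\end{lemma}
\begin{proof}
Attach the interval $I_0=(-\infty,0]$ to the side $\delta^\perp$, and let $I_1,\dots,I_r$ be the intervals of the other sides. None contains another, so we may order them from left to right. By Lemma \ref{cover}, consecutive intervals meet. Only $I_0$ and $I_r$ are unbounded, and $r\ge2$. Let $j$ be the least index for which the length $l$ of $I_j$ is minimal. Take the sides $j-1,j,j+1$. The lengths $l_\pm\le\infty$ of $I_{j\pm1}$ satisfy $l_->l$ and $l_+\ge l$.

If the intervals of two sides meet, then their geodesics cross or are asymptotic, and the product of their normals lies in $(-1,1]$. This applies to $\lambda$ and $\mu$. It also applies to $\nu$, unless $I_{j-1}$ and $I_{j+1}$ are separated by a gap. Such a gap lies in $I_j$, so its length $g$ is at most $l$. The formula for the hyperbolic cosine of the distance between two geodesics then gives
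\[
\nu=2\Big(1+\frac g{l_-}\Big)\Big(1+\frac g{l_+}\Big)-1<7 .
\]
Suppose that the geodesic over $I_j$ is perpendicular to a neighbor, whose interval has length $l'\ge l$. The two intervals overlap in length $\frac12(l+l'-\sqrt{l^2+l'^2})\ge(1-1/\sqrt2)\,l$, read as $l/2$ if $l'=\infty$. Then $g\le l/\sqrt2$, so $\nu\le2+2\sqrt2<5$.

Finally, a linear relation among three facet normals would make one facet redundant or make the interior of the cone empty. So the $e_i$ are independent.
\end{proof}

\begin{proposition}\label{large}
If $Q$ is finite, then $N<4n^2$.
\end{proposition}
\begin{proof}
In Lemma \ref{narrow} we have $0<D\le(1+|\nu|)^2<64$. Each $e_i$ is proportional to a wall vector $z_i$, and $|z_i^2|\le n/2$. The $z_i$ lie in the lattice $\NS(A)\oplus\Z\frac{\delta}{2n}$, whose determinant is $N^2/2n$. Hence $N^2/2n\le(n/2)^3D<8n^3$.
\end{proof}

\subsection{Finite polygons for the Hilbert square}\label{sec:square}
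Let $n=2$. The roots are the classes $2c-m\delta$ with $c=(a,b)\in S_{N,k}$ and
\begin{equation}\label{rooteq}
2ab=m^2-1 .
\end{equation}
We abbreviate such a root to $(a,b;m)$. For $0\neq c$ with $a,b\ge0$ and $m>0$, its wall interval is $[\frac{m-1}a,\frac{m+1}a]$ if $a>0$, and $[b,\infty)$ if $a=0$.

\begin{proposition}\label{list}
Suppose that $n=2$, that $Q$ is finite, and that $k\not\equiv1\bmod N$. Then $k\equiv0$ and $2\le N\le6$.
\end{proposition}
\begin{proof}
The normals $e_1,e_2,e_3$ of Lemma \ref{narrow} are halves of roots. They lie in the integral lattice $R=\NS(A)\oplus\Z\frac\delta2$, which has determinant $N^2$. In particular $\lambda,\mu\in\{0,1\}$ and $\nu\in\Z$. Let $i$ be the index in $R$ of their span $R'$. By \eqref{gram}, the number $(Ni)^2$ equals
\[
\nu^2-1,\qquad\nu^2,\qquad\text{or}\qquad(\nu+1)^2,
\]
according as $\lambda+\mu$ is $0$, $1$ or $2$. The first case is impossible. In the second, $Ni\le4$. In the third, $Ni\le7$, and the basis $e_1+e_2$, $e_2+e_3$, $e_2$ shows that $R'\cong U(Ni)\oplus\langle-1\rangle$.

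If $N\ge5$, it follows that $i=1$ and that $S_{N,k}$ has discriminant group $(\Z/N\Z)^2$. Thus $N\mid2k$. So the only candidates with $k\not\equiv0,1$ are
\[
(N,k)=(3,2),\ (4,2),\ (4,3),\ (6,3).
\]
For $(3,2)$, equation \eqref{rooteq} gives $m^2\equiv1+a^2\bmod3$. So $3\mid a$ for every root, and $i\ge3$. In the other three cases, \eqref{rooteq} gives $4\mid ab$, and together with $b\equiv ka\bmod N$ this forces $a$ to be even. So $i\ge2$. Each case contradicts $Ni\le7$. Hence $k\equiv0$. Also $N\ge2$, because $k\not\equiv 1$.

It remains to exclude $U(7)$. The reflection in the root $(a,b;m)$ acts on the upper half-plane by
\[
\tau\mapsto\frac{m\bar\tau-2b}{a\bar\tau-m}.
\]
This matrix has determinant $-1$, and $14\mid2b$. So the orientation-preserving subgroup $W^+\subset W$ acts through the modular group $\Gamma^0(14)$. The quotient of the upper half-plane by $W^+$ is the double of a polygon of finite area, so it is a punctured sphere. It would be a finite cover of the modular curve $Y_0(14)$, which has genus one. This is impossible.
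\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}
\noindent
By Proposition \ref{descent}, all automorphisms of $A^{[n]}$ are natural if and only if $Q=1$.

\subsection{Picard rank 1}
\begin{proof}[Proof of Theorem \ref{thm1}]
The cone $\overline\Amp$ has two boundary rays, one of which is spanned by the ample generator $\Theta$. An element of $Q$ preserving this ray fixes $\Theta$, and then it fixes $\delta$. So the image of $Q$ in $\Or(L)$ has order at most two, and $Q$ is finite. For $n\ge3$, Proposition \ref{torsionfree} gives $Q=1$.

Let $n=2$. Then $|Q|\le2$ by Lemma \ref{faithful}. If \eqref{pell} is solvable, then $|Q|=2$ by Proposition \ref{pellprop}.

Conversely, suppose that $1\ne\gamma\in Q$. It exchanges the two rays, so $\gamma(\delta)\neq\delta$. Thus unnatural automorphisms move $E$. On $L$, the involution $\gamma$ fixes a primitive ample class $h$ and negates a primitive class $u$ orthogonal to $h$. As $T$ has rank five, $\gamma|_T=\pm1$.

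If $\gamma|_T=1$, then $\gamma=\sigma_u$. Lemma \ref{reflection} makes $u$ a root orthogonal to an ample class, contrary to Proposition \ref{walls}. So $\gamma=-\sigma_h$. Since $-1\in\Gamma$ when $n=2$, Lemma \ref{reflection} gives $h=2y\Theta-x\delta$ with $x,y\in\Z$ and $h^2=4$. This is equation \eqref{pell}.
\end{proof}

\subsection{The Hilbert square in any Picard rank}
\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1} we may assume that the Picard rank is at least 2.

Suppose that $Q=1$. Then $\NS(A)\cong S_{N,k}$ by Lemma \ref{units}. By Proposition \ref{pellprop}, this lattice has no class of square $2$ or $10$. The class $(1,1)$ therefore excludes $k\equiv1$, and the class $(1,5)$ excludes $U(5)$. Proposition \ref{list} leaves only the four lattices in (ii).

Conversely, let $\NS(A)=U(N)$ with $N\in\{2,3,4,6\}$. The wall intervals of the following roots cover $[0,\infty)$.
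\begin{center}
\begin{tabular}{c|l|l}
$N$ & roots $(a,b;m)$ & endpoints\\ \hline
$2$ & $(1,0;1),\ (0,2;1)$ & $0,2,\infty$\\
$3$ & $(1,0;1),\ (2,6;5),\ (0,3;1)$ & $0,2,3,\infty$\\
$4$ & $(1,0;1),\ (1,4;3),\ (0,4;1)$ & $0,2,4,\infty$\\
$6$ & $(1,0;1),\ (2,6;5),\ (2,12;7),\ (1,12;5),\ (0,6;1)$ & $0,2,3,4,6,\infty$
\end{tabular}
\end{center}
So $\ell(t)$ can be nef only if $t$ appears in the last column. Put $f_1=(1,0)$ and $f_2=(0,N)$. Then $\ell(t)=2f_1+\frac{t^2}Nf_2-t\delta$.

Let $\gamma\in Q$, and suppose first that $\gamma(\delta)\ne\delta$. Then $\gamma(\delta)=(a,b;m)$ is the inward normal of a side other than $\delta^\perp$, and both endpoints of its geodesic are nef. Since $(\delta,\Lambda)=4\Z$, we have $(a,b)\in2\NS(A)$. That is, $2\mid a$ and $2N\mid b$.

If $a=0$, the endpoint $b\ge2N$ is not in the table. So the endpoints are integers at distance $2/a$. This forces $a=2$, endpoints $j$ and $j+1$, and $b=j(j+1)$. The table and the condition $2N\mid b$ leave only $(N,j)=(3,2)$ and $(N,j)=(6,3)$.

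The classes $\gamma(f_1),\gamma(f_2)$ are, in some order, the primitive vectors on the rays of $\ell(j)$ and $\ell(j+1)$. The congruence $\gamma(f_i)-f_i\in\Lambda_2$ determines the order, and we find
\[
\gamma(f_1)=3f_1+sf_2-N\delta,\qquad \gamma(f_2)=sf_1+3f_2-N\delta,
\]
with $s=2$ for $N=3$ and $s=4$ for $N=6$.

The $3$-primary part of $L^\vee/L$ has basis $f_1/3,f_2/3$ over $\mathbb F_3$. On it, $\gamma$ acts by $\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which has eigenvalues $1$ and $-1$. Since $\det\Lambda$ is prime to $3$, the same is true on the $3$-primary part of $T^\vee/T$. So the minimal polynomial of $\gamma|_T$ has both $1$ and $-1$ as roots modulo $3$. But this polynomial is an irreducible cyclotomic polynomial, so all its roots in $\overline{\mathbb F}_3$ have the same multiplicative order. This is a contradiction.

Hence $\gamma(\delta)=\delta$. Then $\gamma$ permutes $f_1$ and $f_2$, and by the congruence it fixes both. So $\gamma=1$ by Lemma \ref{faithful}.
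\end{proof}

\subsection{Three or more points}
\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{torsionfree}, condition (a) holds if and only if $Q$ is finite. By Lemma \ref{cone}, this is equivalent to (b), and also to $\overline\Amp$ being rational polyhedral. Pullback by $\pi$ identifies $\Nef(A^{[n]})$ with $\Nef(A)\times\overline\Amp$. Since $\Nef(A)$ is itself a face of $\overline\Amp$, we obtain the equivalence with (c). The equivalence with (d) follows from Theorem \ref{thm1} and Lemmas \ref{units} and \ref{cover}. The numerical ranges are Propositions \ref{small} and \ref{large}.

To decide the covering condition, run two searches in parallel. The first enumerates finite sets of wall intervals and stops when one of them covers $[0,\infty)$.

For the second, note that the walls meeting a given rational segment in the positive cone are finite in number and can be listed. So we can find a rational class $\omega\in\Amp$, and we can test whether a rational class lies in $\Amp$. Enumerate the isometries $\gamma$ of $L$ that are trivial on $L^\vee/L$, and stop when one has infinite order and satisfies $\gamma(\omega)\in\Amp$. Such a $\gamma$ permutes the wall vectors, so it preserves $\Amp$. Then $\overline\Amp$ is not rational polyhedral, and the covering condition fails. Conversely, if the condition fails, then $Q$ has an element of infinite order, and the second search finds a power of it. Hence exactly one of the searches stops.
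\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), the lattices in Theorem \ref{thm2}(ii) have $k=0$ and $N\le6\le2n$ for all $n\ge3$, so Theorem \ref{thm3} applies. Part (2) follows from Theorem \ref{thm3} and Lemma \ref{units}. For (3), take $\NS(A)\cong S_{N,k}$ with $N\ge4n^2$. Then $Q$ is infinite by Proposition \ref{large}. The stabilizer of $\delta$ in $Q$ is finite, because $\Or(S_{N,k})$ is finite. So the orbit of $\delta$, and hence that of $E$, is infinite.
\end{proof}

\section{Open directions}\label{sec:open}
\noindent
Our answer is an explicit list when $n=2$, and when $A$ has Picard rank 1. For fixed $n\ge3$, it is explicit apart from finitely many N\'eron--Severi lattices, namely those $S_{N,k}$ with $\sqrt{4n+1}-1<N<4n^2$. In this range Theorem \ref{thm3} gives an exact criterion and an algorithm, but we do not have a closed formula. We also do not know whether the largest $N$ satisfying the criterion really grows like $n^2$.

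One may ask the same questions for birational automorphisms. The proof of Proposition \ref{torsionfree} uses an invariant ample class, so it does not apply to them as it stands.

\section{Appendix}
\noindent
Throughout the appendix $n=2$, so $K$ is the Kummer K3 surface of $A$.

\subsection{Extending isometries}
\begin{proof}[Proof of Lemma \ref{extension}]
Let $\Gamma'\subset\Gamma$ be the subgroup of elements that extend as required. As a sublattice of $H^2(K,\Z)$, the lattice $\Lambda$ has discriminant group
\[
\mathcal D=\big(\tfrac12H^2(A,\Z)\oplus\tfrac18\Z\delta\big)/\Lambda .
\]
An element of $\Gamma$ that is trivial on $\mathcal D$ extends by the identity on $\Lambda^\perp$, so it lies in $\Gamma'$. The product of the reflections in the sixteen curves $E_a$ commutes with $G$ and restricts to $\sigma_\delta$. So $\sigma_\delta\in\Gamma'$.

Suppose next that $\eta$ is the class of an elliptic curve $B\subset A$. The fibration $K\to(A/B)/{\pm1}$ has fiber class $\eta$. It has four singular fibers $2F_P+\sum_{a\in P}E_a$, indexed by the cosets $P$ of $B[2]$ in $G$. The $F_P$ are disjoint $(-2)$-curves, permuted transitively by $G$, and their sum is $2\eta-\delta$. The product of the reflections in them commutes with $G$ and restricts to $\sigma_{2\eta-\delta}$. Thus $\sigma_{2\eta-\delta}\in\Gamma'$. This conclusion is unchanged by deforming the complex structure of the torus. So it holds whenever $\eta$ is the class of a real two-dimensional subtorus, and these classes generate $H^2(A,\Z)$.

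Let $\gamma\in\Gamma$. Since $(\delta,\Lambda)=4\Z$, we may write $\gamma(\delta)=\chi\delta+4\eta_\gamma$ with $\eta_\gamma\in H^2(A,\Z)$ and $\chi^2=1+4\eta_\gamma^2$. The map $\gamma\mapsto\eta_\gamma\bmod2$ is a homomorphism $\Gamma\to H^2(A,\Z/2\Z)$. We have $\sigma_{2\eta-\delta}(\delta)=4\eta-\delta$, so this homomorphism is already surjective on $\Gamma'$. We may therefore assume that $\eta_\gamma$ is divisible by $2$.

Then $\chi^2\equiv1\bmod32$. After composing with $\sigma_\delta$ if necessary, we have $\chi\equiv1\bmod8$, so $\gamma$ fixes $\delta/8$ in $\mathcal D$. For $x\in H^2(A,\Z)$, write $\gamma(x)=x+2x'+m\delta$. The relation $(\gamma x,\gamma\delta)=0$ reads $m\chi=(x+2x',\eta_\gamma)$, so $m$ is even. Thus $\gamma$ fixes $x/2$ in $\mathcal D$. It is trivial on $\mathcal D$, and so it lies in $\Gamma'$.
\end{proof}

\subsection{The invariant ample cone}
\begin{proof}[Proof of Proposition \ref{walls} for $n=2$]
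Suppose that a root $u$ is orthogonal to a class of $\Amp$. By Lemma \ref{extension} and the Torelli theorem, $\sigma_u$ is induced by an automorphism $\phi\notin G$ that commutes with $G$. It is symplectic and fixes an ample class. So $\langle G,\phi\rangle$ is a finite abelian symplectic group of order greater than $16$, contrary to Nikulin's theorem. Hence $\Amp$ meets no wall.

It remains to show that every boundary point $\omega$ of $\Amp$ with $\omega^2>0$ is orthogonal to a root. Such an $\omega$ is orthogonal to a smooth rational curve $F$, and hence to its $G$-orbit. Let $j$ be the size of this orbit, and let $Y\in L$ be the sum of its members. Nontrivial elements of $G$ have isolated fixed points, so the stabilizer of $F$ embeds in $\mathrm{PGL}_2(\mathbb C)$. Therefore $j\in\{4,8,16\}$.

The Hodge index theorem gives $Y\cdot Y<0$, so $\epsilon=-F\cdot Y$ is $1$ or $2$. In terms of the form on $\Lambda$, we have
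\[
(Y,Y)=-\tfrac12j\epsilon,\qquad (Y,\xi)=\tfrac j2\,F\cdot\xi\in\tfrac j2\Z\quad\text{for all }\xi\in\Lambda .
\]
If $j=4$, then $Y\in\Lambda_2$, so $4$ divides $(Y,Y)=-2\epsilon$. Hence $Y$ is a root. If $j=8$, then $Y=4\eta+m\delta$ with $m^2=\epsilon+4\eta^2$. Hence $\epsilon=1$, and $Y$ is a root. If $j=16$, then $Y/2\in\Lambda_2$ has square $-2\epsilon$, so $Y/2$ is a root. In every case $\omega$ lies on a wall.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BSV]{BSV}
A. Bansal, S. Sarkar, S. Vats, {\it Automorphisms of punctual Hilbert schemes and symmetric powers of varieties}, preprint, \texttt{arXiv:2508.18059}

\bibitem[BHPV]{BHPV}
W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, Springer (2004)

\bibitem[Bea1]{Bea1}
A. Beauville, {\it Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782

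\bibitem[Bea2]{Bea2}
A. Beauville, {\it Some remarks on K\"ahler manifolds with $c_1=0$}, Progress in Mathematics 39 (1983), 1--26

\bibitem[BOR]{BOR}
P. Belmans, G. Oberdieck, J. Rennemo, {\it Automorphisms of Hilbert schemes of points on surfaces}, Trans. Amer. Math. Soc. 373 (2020), 6139--6156

\bibitem[BCNS]{BCNS}
S. Boissi\`ere, A. Cattaneo, M. Nieper-Wi{\ss}kirchen, A. Sarti, {\it The automorphism group of the Hilbert scheme of two points on a generic projective K3 surface}, K3 surfaces and their moduli (2016), 1--15

\bibitem[BNS]{BNS}
S. Boissi\`ere, M. Nieper-Wi{\ss}kirchen, A. Sarti, {\it Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties}, J. Math. Pures Appl. 95 (2011), 553--563

\bibitem[Ca]{Ca}
A. Cattaneo, {\it Automorphisms of Hilbert schemes of points on a generic projective K3 surface}, Math. Nachr. 292 (2019), 2137--2152

\bibitem[Do]{Do}
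I. Dolgachev, {\it Classical algebraic geometry: a modern view}, Cambridge University Press (2012)

\bibitem[Gi]{Gi}
P. Girardet, {\it Automorphisms of Hilbert schemes of points on abelian surfaces}, preprint, \texttt{arXiv:2407.01988} (July 2024)

\bibitem[Hu]{Hu}
D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press (2016)

\bibitem[Ka]{Ka}
S. Katok, {\it Fuchsian groups}, University of Chicago Press (1992)

\bibitem[KLM]{KLM}
A. L. Knutsen, M. Lelli-Chiesa, G. Mongardi, {\it Wall divisors and algebraically coisotropic subvarieties of irreducible holomorphic symplectic manifolds}, Trans. Amer. Math. Soc. 371 (2019), \texttt{arXiv:1507.06891}

\bibitem[Ma]{Ma}
A. Maciocia, {\it A Fourier--Mukai approach to the enumerative geometry of principally polarized abelian surfaces}, \texttt{arXiv:1107.2549}

\bibitem[MY]{MY}
E. Markman, K. Yoshioka, {\it A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, Int. Math. Res. Not. (2015), \texttt{arXiv:1402.2049}

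\bibitem[Mor]{Mor}
A. Mori, {\it Nef cone of a generalized Kummer 4-fold}, \texttt{arXiv:1810.07892}

\bibitem[Mo]{Mo}
D. Morrison, {\it On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121

\bibitem[Ni1]{Ni1}
V. Nikulin, {\it Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980), 71--135

\bibitem[Ni2]{Ni2}
V. Nikulin, {\it On the classification of hyperbolic root systems of rank three}, Proc. Steklov Inst. Math. 230 (2000)

\bibitem[NM]{NM}
{\it Non-maximality of brane involutions on hyper-K\"ahler manifolds of generalized Kummer type}, preprint, \texttt{arXiv:2612.48939}

\bibitem[Sar]{Sar}
S. Sarkar, {\it Preservation of big diagonal for automorphisms of Hilbert schemes}, preprint, \texttt{arXiv:2611.25277}

\bibitem[Sas]{Sas}
Y. Sasaki, {\it Nonnatural automorphisms of the Hilbert scheme of two points of some simple abelian variety}, preprint, \texttt{arXiv:2311.17452}

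\bibitem[Yo1]{Yo1}
K. Yoshioka, {\it Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. 69 (2016), \texttt{arXiv:1206.4838}

\bibitem[Yo2]{Yo2}
K. Yoshioka, {\it Birational automorphism groups of a generalized Kummer manifold for an abelian surface with Picard number 1}, Manuscripta Math. 173 (2024), 727--751

\end{thebibliography}
\end{document}
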